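\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title[The Hilbert property and weak approximation]{The Hilbert property and weak approximation on Calabi--Yau hypersurfaces over global function fields}
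\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global function field. We exhibit smooth Calabi--Yau hypersurfaces over $K$ that have the Hilbert property, even with respect to inseparable covers, and whose rational points are nowhere dense among the local points at every place.

It follows that the Hilbert property does not imply weak weak approximation over any global function field. Our hypersurfaces are simply connected and have no Brauer--Manin obstruction. Given an integer $N$, they can be chosen so that approximation to order $N$ is possible at every finite set of places.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Hilbert property}

Let $X$ be a smooth, projective, geometrically integral variety over a global field $K$. By a \emph{cover} of $X$ we mean a dominant, generically finite morphism $Y \to X$ of degree at least $2$, where $Y$ is an integral $K$-variety. We say that $X$ has the \emph{Hilbert property} if, for every finite collection of covers $f_j \colon Y_j \to X$, the set
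$$
X(K) \setminus \bigcup_j f_j(Y_j(K))
$$
is Zariski dense in $X$. Hilbert's irreducibility theorem says that projective space has this property.

In positive characteristic one often tests only separable covers (see \cite{bfp}). We allow inseparable covers as well, so our form of the property is the stronger one.

\subsection{Weak approximation}

The variety $X$ satisfies \emph{weak weak approximation} if there is a finite set $T$ of places of $K$ such that $X(K)$ is dense in $\prod_{v \notin T} X(k_v)$. Colliot-Th\'el\`ene and Ekedahl showed that over a number field this condition implies the Hilbert property (see \cite{ekedahl} and \cite[\S 3.5]{serre}).

Corvaja and Zannier \cite{cz} compared the two notions. They proved that a smooth projective variety over a number field with the Hilbert property is algebraically simply connected, as was known for varieties satisfying weak weak approximation. They also established the Hilbert property for the quartic surface $x^4+y^4=z^4+w^4$ over $\Q$ without using approximation. Their discussion leaves the following question open.

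\begin{question}\label{question}
Does the Hilbert property imply weak weak approximation?
\end{question}

The question is usually asked over number fields, and we do not settle that case. We will answer it over all the other global fields.

Over a global function field, the closest earlier work concerns supersingular K3 surfaces. Their Brauer groups can be infinite modulo constants \cite{ls}. Valloni \cite{valloni} gave a supersingular K3 surface in characteristic $2$ whose rational points are Zariski dense, but not dense in the Brauer--Manin set. That surface has a purely inseparable cover which is rational, so it already gives a negative answer to Question \ref{question} if only separable covers are tested. However, over a rational function field all its rational points lift to one of two inseparable covers \cite[Remark 1.3]{valloni}, so there it does not have the Hilbert property in our sense. Moreover, the Brauer--Manin obstruction already rules out weak weak approximation on it.

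\subsection{Calabi--Yau hypersurfaces of degree $q+1$}

Let $p$ be a prime, let $q \geq 5$ be a power of $p$, and put $m = \lfloor (q+1)/2 \rfloor$. We write $X_q$ for the hypersurface in $\p^q_{\F_p}$ given by
\begin{equation}\label{equation}
\sum_{i=1}^m (x_i^q y_i + x_i y_i^q) + z^{q+1} = 0,
\end{equation}
where the variable $z$ is present only when $p=2$. It is smooth of dimension $q-1$, and its canonical bundle is trivial. Over $\F_{q^2}$, the left-hand side of \eqref{equation} is a non-degenerate Hermitian form, so $X_q$ becomes isomorphic to the Fermat hypersurface of degree $q+1$.

For a place $v$ of a global function field $K$, we denote the valuation ring of $K_v$ by $\OO_v$, its maximal ideal by $\m_v$, and its residue field by $\F_v$. Our result is the following.

\begin{theorem}[see Theorem \ref{main}]\label{intro_result}
Let $K$ be a global function field of characteristic $p$, and let $q \geq 5$ be a power of $p$. Then $X_q$ has the Hilbert property over $K$, but $X_q(K)$ is nowhere dense in $X_q(K_v)$ for every place $v$.
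\end{theorem}

Since $K$ is arbitrary, passing to a finite extension does not restore approximation. We also show that neither \'etale covers nor the Brauer group account for the failure. Finally, the failure cannot be seen at low order: at any finite set of places, the rational points of $X_q$ fill all the congruence classes modulo $\m_v^N$, where $N = \lfloor (q-1)/2 \rfloor$.

The obstruction is a determinant. To a point of $X_q$ we attach $q$ vectors in a space of dimension $q$. Their determinant is not constant on any non-empty open set of local points, whereas it takes only finitely many values on $X_q(K)$. It is essentially a Wronskian of the kind used by St\"ohr and Voloch \cite{sv}. Confining an invariant of rational points to a finite space of global sections is also the mechanism of \cite{valloni}.

For the Hilbert property, we use rational varieties dominating $X_q$. The unirationality of Fermat hypersurfaces of degree $q+1$ goes back to Shioda \cite{shioda}; see also \cite{shimada}, and see \cite{shen} for their rational curves. What we need in addition is a parametrization that does not factor through any cover, separable or not.

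\section{Points on a Hermitian hypersurface}\label{points}

From now on we fix $p$ and $q \geq 5$, so that $m \geq 3$, and we write $X = X_q$. A \emph{vector} is a $(q+1)$-tuple $\xi = (x,y,z)$, where $x$ and $y$ are $m$-tuples. When $p$ is odd, every occurrence of $z$ is to be omitted.

For a tuple $u$, we write $u^{(q)}$ for the tuple of $q$-th powers of its entries. For a field $L$, we write $L^{(q)}$ for its subfield of $q$-th powers. We put
$$
\langle \xi, \xi' \rangle = x \cdot y' + y \cdot x' + zz', \qquad F(\xi) = \langle \xi^{(q)}, \xi \rangle .
$$
Then $X$ is given by $F=0$. The partial derivatives of $F$ are the entries of $\xi^{(q)}$ in some order, which shows that $X$ is smooth. We denote by $\wh{X}$ the affine cone over $X$ with its vertex removed.

\subsection{Components of a vector}

In the rest of this section, $L$ is a field of characteristic $p$ with $[L:L^{(p)}]=p$, and $t$ is an element of $L \setminus L^{(p)}$. Then $1,t,\ldots,t^{q-1}$ is a basis of $L$ over $L^{(q)}$. Hence each vector $\xi$ over $L$ can be written uniquely as
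\begin{equation}\label{expansion}
\xi = \sum_{a=0}^{q-1} t^a \xi_a^{(q)},
\end{equation}
where $\xi_0,\ldots,\xi_{q-1}$ are vectors over $L$. We call them the \emph{$t$-components} of $\xi$.

\begin{lemma}\label{orthogonal}
We have $F(\xi) = \sum_{a} t^a \langle \xi, \xi_a \rangle^q$. In particular, $F(\xi)=0$ if and only if $\langle \xi,\xi_a \rangle = 0$ for all $a$.
\end{lemma}

\begin{proof}
Substitute \eqref{expansion} in the second argument of $\langle \xi^{(q)},\xi \rangle$, and use $\langle \xi^{(q)}, \xi_a^{(q)} \rangle = \langle \xi,\xi_a \rangle^q$. The second assertion holds because the $t^a$ are linearly independent over $L^{(q)}$.
\end{proof}

\subsection{A determinant}

Let $\xi \in \wh{X}(L)$. By Lemma \ref{orthogonal}, its $q$ components lie in the hyperplane $\xi^{\perp}$, which has dimension $q$. The linear form $\eta \mapsto \det(\xi_0,\ldots,\xi_{q-1},\eta)$ therefore vanishes on $\xi^{\perp}$. So there is a unique $w_t(\xi) \in L$ such that
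\begin{equation}\label{determinant}
\det(\xi_0,\ldots,\xi_{q-1},\eta) = w_t(\xi) \, \langle \xi,\eta \rangle \qquad \text{for all vectors } \eta .
\end{equation}

\begin{proposition}\label{invariance}
The element $w_t(\xi)$ depends only on the image of $\xi$ in $X(L)$, so that we obtain a map
$$
w_t \colon X(L) \rightarrow L.
$$
If $s$ is another element of $L \setminus L^{(p)}$, then $w_s = c \, w_t$ for some $c \in L^{\ast}$. More precisely, $c^q$ is the determinant of the matrix over $L^{(q)}$ expressing the basis $(t^a)$ in terms of the basis $(s^b)$.
\end{proposition}

\begin{proof}
Let $\lambda \in L^{\ast}$, and write $\lambda t^a = \sum_b t^b M_{ba}^q$ with $M_{ba} \in L$. The $t$-components of $\lambda \xi$ are the vectors $\sum_a M_{ba} \xi_a$. As $L/L^{(q)}$ is purely inseparable of degree $q$, we have
$$
(\det M)^q = N_{L/L^{(q)}}(\lambda) = \lambda^q .
$$
Thus $\det M = \lambda$. Replacing $\xi$ by $\lambda\xi$ therefore multiplies both the determinant and the pairing in \eqref{determinant} by $\lambda$, and so $w_t(\lambda \xi) = w_t(\xi)$.

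Next, write $t^a = \sum_b s^b C_{ba}^q$. The $s$-components of $\xi$ are the vectors $\sum_a C_{ba}\xi_a$, whence $w_s = (\det C) \, w_t$.
\end{proof}

\section{An obstruction to weak approximation}\label{obstruction}

Let $K$ be a global function field of characteristic $p$, and fix $t \in K \setminus K^{(p)}$. For each place $v$, we identify $K_v$ with a field of Laurent series over $\F_v$. Both $K$ and $K_v$ have degree $p$ over their subfields of $p$-th powers. Since $dt \neq 0$, the element $t$ is not a $p$-th power in $K_v$.

Section \ref{points} thus provides maps $w_t$ on $X(K)$ and on $X(K_v)$. By the uniqueness of \eqref{expansion}, the first is the restriction of the second. We now compare their behaviour.

\begin{proposition}\label{finite}
The set $w_t(X(K))$ is finite.
\end{proposition}

\begin{proof}
For each place $v$, choose a uniformizer $\pi_v$ of $K_v$. At all but finitely many $v$, the function $t$ is regular and $dt$ does not vanish. At these places we take $\pi_v = t - \alpha_v$, where $\alpha_v \in \F_v$ is the residue of $t$. By Proposition \ref{invariance}, we have $w_{\pi_v} = c_v w_t$ on $X(K_v)$ for some $c_v \in K_v^{\ast}$. When $\pi_v = t-\alpha_v$, the change of basis is unipotent, so $c_v = 1$.

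Let $P \in X(K_v)$. Represent it by a vector $\xi$ which is primitive, meaning that its entries lie in $\OO_v$ and one of them is a unit. The $\pi_v$-components of $\xi$ have entries in $\OO_v$, and there is a standard basis vector $\eta$ for which $\langle \xi,\eta \rangle$ is a unit. By \eqref{determinant}, we get $w_{\pi_v}(P) \in \OO_v$.

It follows that $w_t(X(K))$ is contained in
$$
\{ g \in K : v(g) \geq -v(c_v) \text{ for all } v \}.
$$
This is a Riemann--Roch space over a finite field, and so it is finite.
\end{proof}

\begin{proposition}\label{fibres}
For every place $v$, each fibre of $w_t \colon X(K_v) \to K_v$ is closed and has empty interior.
\end{proposition}

\begin{proof}
Consider the affine space over $K_v$ of $q$-tuples of vectors $(\xi_0,\ldots,\xi_{q-1})$, and define $\xi$ on it by \eqref{expansion}. Let $J$ be the locally closed subscheme given by
$$
\xi \neq 0, \qquad \langle \xi,\xi_a \rangle = 0 \quad (0 \leq a < q).
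$$
By Lemma \ref{orthogonal}, the map $J(K_v) \to \wh{X}(K_v)$ sending a tuple to $\xi$ is a bijection. It is a homeomorphism, because $K_v$ is a finite-dimensional vector space over the complete field $K_v^{(q)}$.

We describe $J$ over an algebraic closure of $K_v$. Put $\zeta = \sum_a t^{a/q} \xi_a$, so that $\xi = \zeta^{(q)}$. In the linear coordinates $\zeta, \xi_1,\ldots,\xi_{q-1}$, the scheme $J$ is given by
$$
\zeta \neq 0, \qquad F(\zeta) = 0, \qquad \langle \zeta^{(q)}, \xi_a \rangle = 0 \quad (1 \leq a < q).
$$
This is a vector bundle over $\wh{X}$. Hence $J$ is smooth and geometrically integral.

Formula \eqref{determinant} defines a regular function $w$ on $J$, which induces $w_t$ on $K_v$-points. On the fibre of the vector bundle over $\zeta$, the function $w$ is a non-zero multiple of the determinant of $\zeta,\xi_1,\ldots,\xi_{q-1}$, computed in a basis of the hyperplane $(\zeta^{(q)})^{\perp}$. Since $\zeta \neq 0$ and the $\xi_a$ range freely over this hyperplane, $w$ is not constant.

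Each fibre of $w$ is thus a proper closed subvariety of $J$. By the implicit function theorem, its $K_v$-points form a closed subset of $J(K_v)$ with empty interior. The projection $\wh{X}(K_v) \to X(K_v)$ is continuous, open and surjective, so the same holds for the fibres of $w_t$ in $X(K_v)$.
\end{proof}

\begin{corollary}\label{nowhere}
For every place $v$, the set $X(K)$ is nowhere dense in $X(K_v)$.
\end{corollary}

\begin{proof}
By Propositions \ref{finite} and \ref{fibres}, it lies in a finite union of closed sets with empty interior.
\end{proof}

\begin{remark}\upshape
If $K = \F(t)$ for a finite field $\F$, then $w_t$ vanishes on $X(K)$. Indeed, in the proof of Proposition \ref{finite} we have $c_v=1$ at all finite places, and the uniformizer $1/t$ gives $c_{\infty} = \pm t^{q-1}$. So in this case the components of a rational point are always linearly dependent.
\end{remark}

\section{Rational varieties dominating the hypersurface}

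We keep the global function field $K$, and regard $X$ as a variety over $K$. In this section we show that $X(K)$ is large in two respects, in spite of Corollary \ref{nowhere}.

\subsection{A family of parametrizations}

Let $t \in K \setminus K^{(p)}$, and let $r$ be an integer with $1 \leq r \leq m-1$. Take $m$-tuples of variables $u_0,\ldots,u_{r-1}$, and put
$$
x = \sum_{a=0}^{r-1} t^a u_a^{(q)} .
$$
We let $R_{r,t}$ be the $K$-scheme with coordinates $u_0,\ldots,u_{r-1},y,z$ given by $x \neq 0$ and $F(x,y,z)=0$. The vector $(x,y,z)$ defines morphisms $R_{r,t} \to \wh{X} \to X$.

\begin{lemma}\label{rational}
The scheme $R_{r,t}$ is a smooth, integral, $K$-rational variety.
\end{lemma}

\begin{proof}
Its equation can be written as
\begin{equation}\label{linear}
x^{(q)} \cdot y + \sum_{a=0}^{r-1} t^a (u_a \cdot y)^q + z^{q+1} = 0 .
\end{equation}
Let $U$ be the open subset $x \neq 0$ of the affine space with coordinates $u_0,\ldots,u_{r-1},z$. The gradient of \eqref{linear} with respect to $y$ is $x^{(q)}$, so the projection $R_{r,t} \to U$ is smooth. In particular, every component of $R_{r,t}$ dominates $U$. It is therefore enough to show that the generic fibre is an affine space.

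At the generic point of $U$, the tuples $u_0,\ldots,u_{r-1},x^{(q)}$ are linearly independent. To check this, let $e_1,\ldots,e_m$ be the standard $m$-tuples, and specialize to $u_0 = e_1 + t e_m$ and $u_a = e_{a+1}$ for $a \geq 1$. Modulo the span of the $u_a$, the tuple $x^{(q)}$ is then $(t^{q^2}-t)e_m$, which is non-zero because $r<m$.

Consequently, the linear forms $s_a = u_a \cdot y$ for $0 \leq a<r$, together with $s_r = x^{(q)} \cdot y$, are part of a coordinate system on $y$-space over $K(U)$. In these coordinates, \eqref{linear} reads
$$
s_r = - \sum_{a=0}^{r-1} t^a s_a^q - z^{q+1},
$$
and this defines an affine space.
\end{proof}

\subsection{A criterion for the Hilbert property}

We use Hilbert's irreducibility theorem in the following form \cite[Theorem 13.4.2]{fj}. Given finitely many irreducible polynomials in $K(T_1,\ldots,T_n)[T]$, there is a Zariski dense set of points of $\A^n(K)$ at which they all specialize to irreducible polynomials in $K[T]$. Over a global field, the polynomials need not be separable.

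\begin{lemma}\label{criterion}
Let $\varphi \colon \A^n_K \dashrightarrow X$ be a dominant rational map such that $K(X)$ is algebraically closed in $K(\A^n)$. Then $X$ has the Hilbert property.
\end{lemma}

\begin{proof}
Let $f_j \colon Y_j \to X$ be finitely many covers. Choose $\theta_j \in K(Y_j) \setminus K(X)$, and let $g_j \in K(X)[T]$ be its minimal polynomial, which has degree at least $2$. There is a dense open subset $V \subset X$ such that, for all $j$, the coefficients of $g_j$ are regular on $V$ and $\theta_j$ is regular on $f_j^{-1}(V)$. If $P \in V(K)$ lies in $f_j(Y_j(K))$, then the specialization of $g_j$ at $P$ has a root in $K$.

The coefficients of a monic factor of $g_j$ over $K(\A^n)$ are algebraic over $K(X)$, so they lie in $K(X)$. Hence $g_j$ remains irreducible over $K(\A^n)$. By Hilbert's theorem, for a Zariski dense set of $Q \in \A^n(K)$, the point $\varphi(Q)$ lies in $V$ and all the $g_j$ have irreducible specializations at it. These points $\varphi(Q)$ are Zariski dense in $X$, and none of them lifts to any $Y_j(K)$.
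\end{proof}

\begin{proposition}\label{hilbert}
The variety $X$ has the Hilbert property over $K$.
\end{proposition}

\begin{proof}
Choose $t \in K \setminus K^{(p)}$. As $m \geq 3$, we may form $R = R_{2,t}$, on which
$$
x_i = u_{0,i}^q + t \, u_{1,i}^q \qquad (1 \leq i \leq m).
$$
The morphism $R \to \wh{X} \times \A^m$ given by $(x,y,z)$ and $u_1$ is dominant, since over an algebraically closed field we can solve these equations for $u_0$. Write $E = K(\wh{X})$ and $E' = K(R)$. Then $u_{1,1},\ldots,u_{1,m}$ are algebraically independent over $E$, and $E'$ is purely inseparable over $E(u_1)$.

The field $E$ is purely transcendental over $K(X)$. By Lemmas \ref{rational} and \ref{criterion}, it therefore suffices to prove that $E$ is algebraically closed in $E'$. An element of $E'$ that is separable algebraic over $E$ lies in $E(u_1)$, and hence in $E$. Every element algebraic over $E$ has a $p^j$-th power that is separable over $E$, for some $j$. So it remains to show that if $g \in E$ is a $p$-th power in $E'$, then it is one in $E$.

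We work with differentials over $\F_p$. Since $\partial F/\partial y_1 = x_1^q$ is non-zero, the elements
$$
t, \ x_1,\ldots,x_m, \ y_2,\ldots,y_m, \ z
$$
form a separating transcendence basis of $E$ over $\F_p$. For the same reason, we obtain a separating transcendence basis of $E'$ on replacing the $x_i$ in this list by the $u_{0,i}$ and $u_{1,i}$. In $\Omega^1_E$, write
$$
dg = \alpha \, dt + \sum_{i=1}^m \beta_i \, dx_i + \sum_{i=2}^m \gamma_i \, dy_i + \delta \, dz,
$$
with coefficients in $E$. In $\Omega^1_{E'}$ we have $dg = 0$ and $dx_i = u_{1,i}^q \, dt$. This gives $\gamma_i = \delta = 0$ and
$$
\alpha + \sum_{i=1}^m \beta_i u_{1,i}^q = 0 .
$$
The $u_{1,i}$ are algebraically independent over $E$, so $\alpha$ and the $\beta_i$ vanish too. Thus $dg=0$ in $\Omega^1_E$, which means that $g$ is a $p$-th power in $E$.
\end{proof}

\subsection{Approximation to bounded order}

As $X$ comes from a smooth projective variety over $\F_p$, there are surjective reduction maps $X(K_v) = X(\OO_v) \to X(\OO_v/\m_v^N)$ for all $v$ and all $N \geq 1$.

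\begin{proposition}\label{bounded}
Let $N = m-1$. For every finite set $S$ of places of $K$, the map
$$
X(K) \rightarrow \prod_{v \in S} X(\OO_v/\m_v^N)
$$
is surjective.
\end{proposition}

\begin{proof}
We may assume that $S$ is non-empty. Choose $t \in K$ that is a uniformizer at every $v \in S$; then $t \notin K^{(p)}$. By Lemma \ref{rational}, the variety $R = R_{N,t}$ is smooth and rational, so $R(K)$ is dense in $\prod_{v \in S} R(K_v)$. The maps $R(K_v) \to X(\OO_v/\m_v^N)$ are locally constant. It is therefore enough to show that each of them is surjective.

Fix $v \in S$, and let $\xi \in \wh{X}(K_v)$ be primitive. Its $t$-components $\xi_a$ have entries in $\OO_v$. Choose a standard basis vector $e$ such that $\langle \xi,e \rangle$ is a unit. Among the $m$ standard basis vectors belonging to the $x$-coordinates, choose one $e' \neq e$. Put $\xi'_a = \xi_a$ for $1 \leq a < N$. Let $\xi_0'$ be one of $\xi_0$ and $\xi_0 + te'$ whose $e'$-coordinate is non-zero.

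For unknowns $\lambda_0,\ldots,\lambda_{N-1}$, we put
$$
\eta_a = \xi'_a + \lambda_a e, \qquad \eta = \sum_{a=0}^{N-1} t^a \eta_a^{(q)},
$$
and we consider the $N$ equations $\langle \eta,\eta_a \rangle = 0$. At $\lambda = 0$ we have $\eta \equiv \xi$ and $\eta_a \equiv \xi_a$ modulo $t$, so the equations hold modulo $t$ by Lemma \ref{orthogonal}. The vector $\eta$ involves only $q$-th powers of the unknowns. Hence the Jacobian matrix is $\langle \eta,e \rangle$ times the identity, and it is invertible modulo $t$ at $\lambda=0$. By Hensel's lemma, there is a solution with all $\lambda_a \in \m_v$.

For this solution, Lemma \ref{orthogonal} gives $F(\eta)=0$. Since $\eta_a^{(q)} \equiv \xi_a^{(q)}$ modulo $t^q$ and $N \leq q$, we have $\eta \equiv \xi$ modulo $t^N$. The $e'$-coordinate of $\eta_0$ is non-zero, and by the uniqueness of \eqref{expansion} so is that of $\eta$. Taking $u_a$ to be the $x$-part of $\eta_a$, we obtain a point of $R(K_v)$ mapping to $\eta$.
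\end{proof}

\begin{remark}\upshape
The order $N$ cannot be raised to $q$. Let $t$ be as in Section \ref{obstruction}, and let $v$ be a place with $c_v=1$. The residue of $w_t(P)$ in $\F_v$ depends only on $P$ modulo $\m_v^q$, since congruent primitive vectors have $\pi_v$-components that agree modulo $\m_v$.

This residue takes every value on $X(K_v)$. Indeed, let $\xi_0$ be the first standard basis vector, and let $\xi_1,\ldots,\xi_{q-1}$ be any vectors over $\F_v$ in $\xi_0^{\perp}$. By Lemma \ref{orthogonal}, the vector $\sum_a \pi_v^a \xi_a^{(q)}$ defines a point of $X(\OO_v/\m_v^q)$, and the determinant of the $\xi_a$ is arbitrary. By Proposition \ref{finite}, the map $X(K) \to X(\OO_v/\m_v^q)$ is thus surjective for at most finitely many $v$.
\end{remark}

\section{The Brauer group of the hypersurface}

For completeness, we check by standard arguments that $X$ has no non-constant Brauer classes, including classes of order $p$. Let $\ol{X}$ and $X^{s}$ be the base changes of $X$ to an algebraic and a separable closure of $K$.

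Since $\ol{X}$ is a smooth hypersurface of dimension at least $4$, the Lefschetz theorems \cite{sga2, deligne} give the following facts. The variety $\ol{X}$ is simply connected, and $\Pic(\ol{X}) \cong \Z$ is generated by the hyperplane class. For each prime $\ell \neq p$, the group $\HH^2(\ol{X},\mu_{\ell})$ has order $\ell$. Finally,
$$
\HH^1(\ol{X},\OO) = \HH^2(\ol{X},\OO) = \HH^0(\ol{X},\Omega^1) = 0, \qquad \dim \HH^1(\ol{X},\Omega^1) = 1 .
$$

\begin{proposition}\label{brauer}
The map $\Br(K) \to \Br(X)$ is surjective.
\end{proposition}

\begin{proof}
For $\ell \neq p$, the Kummer sequence gives $\Br(\ol{X})[\ell]=0$. For the prime $p$, there is an exact sequence
$$
0 \rightarrow \Pic(\ol{X})/p \rightarrow \HH^1(\ol{X},\G_m/p) \rightarrow \Br(\ol{X})[p] \rightarrow 0 .
$$
Let $B^1 \subset Z^1$ be the sheaves of locally exact and of closed $1$-forms, and let $C$ be the Cartier operator. By \cite[0.2]{illusie}, we have exact sequences of \'etale sheaves
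\begin{gather*}
0 \rightarrow \OO \xrightarrow{g \mapsto g^p} \OO \rightarrow B^1 \rightarrow 0, \qquad
0 \rightarrow B^1 \rightarrow Z^1 \xrightarrow{C} \Omega^1 \rightarrow 0, \\
0 \rightarrow \G_m/p \rightarrow Z^1 \xrightarrow{1-C} \Omega^1 \rightarrow 0 .
\end{gather*}
The first gives $\HH^1(\ol{X},B^1)=0$. By the second, the $p^{-1}$-linear map $C$ embeds $\HH^1(\ol{X},Z^1)$ in the one-dimensional space $\HH^1(\ol{X},\Omega^1)$. The kernel of $1-C$ on $\HH^1(\ol{X},Z^1)$ thus has at most $p$ elements. By the third sequence, this kernel is $\HH^1(\ol{X},\G_m/p)$. As $\Pic(\ol{X})/p$ has order $p$, we find $\Br(\ol{X})[p]=0$. The group $\Br(\ol{X})$ is torsion, so it is zero.

For a smooth, projective, geometrically integral variety with $\HH^1(X,\OO)=0$, the map $\Br(X^s) \to \Br(\ol{X})$ is injective \cite[Theorem 5.2.5]{cts}. Hence $\Br(X^s)=0$. By the Hochschild--Serre spectral sequence, the cokernel of $\Br(K) \to \Br(X)$ then embeds in $\HH^1(K,\Pic(X^s)) = \HH^1(K,\Z) = 0$.
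\end{proof}

\section{The Hilbert property without weak approximation}

We now collect the results of the preceding sections.

\begin{theorem}\label{main}
Let $K$ be a global function field of characteristic $p$, and let $q \geq 5$ be a power of $p$. The smooth Calabi--Yau hypersurface $X_q$ has the following properties over $K$:
\begin{itemize}
\item[(i)] it has the Hilbert property;
\item[(ii)] for $N = \lfloor (q-1)/2 \rfloor$ and every finite set $S$ of places, $X_q(K)$ maps onto $\prod_{v \in S} X_q(\OO_v/\m_v^N)$;
\item[(iii)] it is geometrically simply connected, and every adelic point lies in its Brauer--Manin set;
\item[(iv)] for every place $v$, the set $X_q(K)$ is nowhere dense in $X_q(K_v)$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Propositions \ref{hilbert} and \ref{bounded}, since $m-1 = \lfloor (q-1)/2 \rfloor$. Part (iii) follows from the Lefschetz theorem, Proposition \ref{brauer} and the reciprocity law for $\Br(K)$. Part (iv) is Corollary \ref{nowhere}.
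\end{proof}

\begin{corollary}
Question \ref{question} has a negative answer over every global function field. For any fixed integer $N>0$, the answer remains negative for simply connected varieties with trivial canonical bundle that have no Brauer--Manin obstruction and satisfy approximation to order $N$ at every finite set of places.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with a power $q \geq \max(5,2N+1)$ of the characteristic. Weak weak approximation would make $X_q(K)$ dense in the non-empty space $X_q(K_v)$ for almost all $v$, contrary to (iv).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfp}
L.~Bary-Soroker, A.~Fehm, and S.~Petersen.
\newblock On varieties of {H}ilbert type.
\newblock {\em Ann. Inst. Fourier}, 64:1893--1901, 2014.

\bibitem{cts}
J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov.
\newblock {\em The {B}rauer--{G}rothendieck group}.
\newblock Springer, Cham, 2021.

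\bibitem{cz}
P.~Corvaja and U.~Zannier.
\newblock On the {H}ilbert property and the fundamental group of algebraic varieties.
\newblock {\em Math. Z.}, 286:579--602, 2017.

\bibitem{deligne}
P.~Deligne.
\newblock Cohomologie des intersections compl\`etes.
\newblock In {\em SGA 7 II}, Lecture Notes in Math. 340, Expos\'e XI. Springer, 1973.

\bibitem{ekedahl}
T.~Ekedahl.
\newblock An effective version of {H}ilbert's irreducibility theorem.
\newblock In {\em S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989}, pages 241--249. Birkh\"auser, 1990.

\bibitem{fj}
M.D. Fried and M.~Jarden.
\newblock {\em Field arithmetic}.
\newblock Springer, Berlin, 3rd edition, 2008.

\bibitem{sga2}
A.~Grothendieck.
\newblock {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de {L}efschetz locaux et globaux (SGA 2)}.
\newblock North-Holland, Amsterdam, 1968.

\bibitem{illusie}
L.~Illusie.
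\newblock Complexe de de {R}ham--{W}itt et cohomologie cristalline.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 12:501--661, 1979.

\bibitem{ls}
C.D. Lazda and A.N. Skorobogatov.
\newblock Dichotomy for the {B}rauer--{M}anin obstruction in characteristic $p$.
\newblock Preprint, 2026. \texttt{arXiv:2606.14967}.

\bibitem{serre}
J.-P. Serre.
\newblock {\em Topics in {G}alois theory}.
\newblock Jones and Bartlett, Boston, 1992.

\bibitem{shen}
M.~Shen.
\newblock Rational curves on {F}ermat hypersurfaces.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 350:781--784, 2012.

\bibitem{shimada}
I.~Shimada.
\newblock Unirationality of certain complete intersections in positive characteristics.
\newblock {\em T\^ohoku Math. J.}, 44:379--393, 1992.

\bibitem{shioda}
T.~Shioda.
\newblock An example of unirational surfaces in characteristic $p$.
\newblock {\em Math. Ann.}, 211:233--236, 1974.

\bibitem{sv}
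K.-O. St\"ohr and J.F. Voloch.
\newblock Weierstrass points and curves over finite fields.
\newblock {\em Proc. London Math. Soc.}, 52:1--19, 1986.

\bibitem{valloni}
D.~Valloni.
\newblock The {B}rauer--{M}anin obstruction to weak approximation on a constant {K3} surface.
\newblock Preprint, 2026. \texttt{arXiv:2611.33908}.

\end{thebibliography}

\end{document}
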